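# Stable connectedness of Hilbert schemes of Cohen–Macaulay subschemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Hartshorne, two subschemes of $\mathbb P^n$ with the same Hilbert polynomial can be joined by a chain of flat families. We ask whether two Cohen–Macaulay subschemes of pure dimension $e$ can be joined through Cohen–Macaulay subschemes. The answer is negative in general, as we show with threefolds of degree 3. It is always positive once sufficiently many disjoint $e$-planes are added to both, provided that $n>2e$. For space curves of degree $d$ and arbitrary genus, $\binom d2+1$ lines are enough, and the resulting curve lies in the connected component of the extremal curves.

**Summary**

1. Introduction
2. Preliminaries
3. Stable connectedness for curves
4. Stable connectedness in arbitrary dimension

## 1. Introduction

A *Cohen–Macaulay subscheme of dimension $e$* of $\mathbb P^n$ is a closed subscheme of pure dimension $e$ whose local rings are Cohen–Macaulay. It need not be reduced or connected. For $e=1$ we call it a *curve*. The Cohen–Macaulay subschemes with Hilbert polynomial $P$ form an open subscheme $H_P$ of the Hilbert scheme. For curves of degree $d$ and arithmetic genus $g$ it is written $H_{d,g}$.

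R. Hartshorne proved in [3] that the whole Hilbert scheme is connected. His deformations pass through schemes with embedded or lower-dimensional components, so they do not show whether $H_P$ is connected.

### 1.1. Space curves

The problem has been studied mainly for curves in $\mathbb P^3$ (cf. [6]). The scheme $H_{d,g}$ is connected for $d\le4$ ([12], [13]) and for some genera close to the maximum ([6], [1]). In other cases one tries to join a given curve to the *extremal curves* of M. Martin-Deschamps and D. Perrin [11]. This has been done for arithmetically Cohen–Macaulay curves [6], Koszul curves [14] and divisors on smooth quadrics [10].

The closest earlier work is that of R. Hartshorne, P. Lella and E. Schlesinger [7]. They show that every smooth irreducible curve specializes to an extremal curve, and they characterize the curves to which their specialization applies.

Each of these results restricts the degree, the genus or the structure of the curve. The following one applies to every curve (theorem 3.3.1):

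*If $C\subset\mathbb P^3$ is a curve of degree $d$ and $N>\binom d2$, the disjoint union of $C$ and $N$ lines lies in the connected component of the extremal curves.*

The bound does not involve the genus. The same theorem gives an explicit bound for curves in $\mathbb P^n$. This is a stable form of Hartshorne's problem: the connectedness of $H_{d,g}$ itself is not decided in this paper.

### 1.2. Subschemes of arbitrary dimension

In chapter 4 we show that Hartshorne's theorem fails for Cohen–Macaulay subschemes in general, and that its stable form always holds.

- Over $\mathbb C$, for every $n\ge8$, there are infinitely many polynomials $P$ for which $H_P$ is disconnected (theorem 4.3.2). The examples are threefolds of degree 3.
- Let $n>2e$. Two Cohen–Macaulay subschemes of dimension $e$ with the same Hilbert polynomial lie in one connected component after enough disjoint $e$-planes are added to both (theorem 4.2.1).

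In particular, a deformation invariant which is additive for disjoint unions depends only on the Hilbert polynomial.

### 1.3. Method

A linear projection makes a Cohen–Macaulay subscheme into a finite flat cover of $\mathbb P^e$. After a suitable number of general sections is added, all the fibres have the same Hilbert function. The union is then a deformation of a Cohen–Macaulay multiple structure on $\mathbb P^e$, which is described by a single quotient bundle. Such multiple structures can be compared by linear algebra.

Specialization by weights is used for space curves in [10] and [7], and lemma 3.2.3 below is the specialization of [7]. The fibres of our multiple structures are the algebras introduced by A. Iarrobino in [9]. The passage from finite flat algebras to vector bundles and $K$-theory by a Rees construction appears in [8], for subschemes of infinite affine space.

**Notations:** The ground field $k$ is algebraically closed, of any characteristic, except in 4.3 where $k=\mathbb C$. Points are closed points. We fix $e\ge1$ and $n\ge2e+1$, and put $m=n-e$, so that $m\ge e+1$. We write $X\sim X'$ when $X$ and $X'$ belong to the same connected component of some $H_P$.

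## 2. Preliminaries

### 2.1. Adding linear spaces

**2.1.1. Lemma:** *Let $H$ be a scheme of finite type over $k$, $T$ an irreducible variety, and $U\subset H\times T$ an open subset which maps onto $H$. Then the inverse image in $U$ of each connected component of $H$ is connected.*

*Proof.* The map $U\to H$ is open and surjective, and its fibres are irreducible. ∎

**2.1.2. Stabilization –** Let $\lambda(t)=\binom{t+e}{e}$ and let $\mathbb G$ be the Grassmannian of $e$-planes in $\mathbb P^n$. The tuples $(X,\Lambda_1,\dots,\Lambda_N)$ with pairwise disjoint members form an open subset of $H_P\times\mathbb G^N$. This subset maps onto $H_P$ because $2e<n$. Taking the union defines a morphism from it to $H_{P+N\lambda}$.

We denote by $X^{[N]}$ any such union $X\sqcup\Lambda_1\sqcup\dots\sqcup\Lambda_N$. By lemma 2.1.1, its connected component depends only on $N$ and on the connected component of $X$. In particular,
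$$X^{[N]}\sim X'^{[N]}\quad\Longrightarrow\quad X^{[N']}\sim X'^{[N']}\ \text{ for all } N'\ge N. \tag{1}$$

### 2.2. Linear projections

Choose coordinates $s_0,\dots,s_e,x_1,\dots,x_m$ on $\mathbb P^n$. Let $M$ be the linear space $s_0=\dots=s_e=0$, and let $\pi:\mathbb P^n\setminus M\to B=\mathbb P^e$ be the projection. Then
$$\mathbb P^n\setminus M=\operatorname{Spec}_B\mathcal A,\qquad \mathcal A=\operatorname{Sym}\big(\mathcal O_B(-1)^{m}\big).$$

Since $\dim M=n-e-1$, a general translate of a subscheme of dimension $e$ does not meet $M$. Translating does not change the connected component, because $PGL_{n+1}$ is connected.

Let $X\in H_P$ be disjoint from $M$. It is proper and affine over $B$, hence finite. It is flat over $B$, because it is Cohen–Macaulay of pure dimension $e$ and $B$ is smooth. So $\mathcal F_X=\pi_*\mathcal O_X$ is a locally free quotient algebra of $\mathcal A$. Its rank is the degree of $X$, and $P(t)=\chi(\mathcal F_X(t))$.

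Conversely, a quotient algebra of $\mathcal A$ which is locally free of finite positive rank defines a Cohen–Macaulay subscheme of dimension $e$ of $\mathbb P^n$. Such a quotient on $B\times T$ defines a flat family parametrized by $T$.

The $e$-planes disjoint from $M$ are the elements of the vector space $\Sigma=H^0(\mathcal O_B(1)^m)$. For each $b\in B$, the evaluation map $\Sigma\to\pi^{-1}(b)\simeq\mathbb A^m$ is linear and surjective.

**2.2.1. Lemma:** *Give positive integer weights to $x_1,\dots,x_m$, and let $\mathcal A=\bigoplus_j\mathcal A_j$ be the corresponding grading. Let $\mathcal F_j\subset\mathcal F_X$ be the image of $\mathcal A_{\le j}$. Suppose that all the sheaves $\mathcal F_j/\mathcal F_{j-1}$ are locally free. Then $\bigoplus_j\mathcal F_j/\mathcal F_{j-1}$ defines a Cohen–Macaulay subscheme $X_0$, and $X\sim X_0$.*

*Proof.* The Rees algebra $\mathcal R=\bigoplus_{j\ge0}\mathcal F_jz^j$ is a quotient of $\mathcal A[z]$: a section $a$ of $\mathcal A_j$ is sent to $\bar az^j$. The filtration is finite and splits locally on $B$, so $\mathcal R$ is locally free of finite rank over $\mathcal O_B[z]$. It therefore defines a morphism $\mathbb A^1\to H_P$. The images of $1$ and $0$ are $X$ and $X_0$. ∎

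Except in 3.2, all the weights will be equal to $1$. Then $\mathcal A_j$ is a direct sum of copies of $\mathcal O_B(-j)$, and $\mathcal A_{<\ell}$ has rank
$$r_\ell=\binom{\ell+m-1}{m}.$$

### 2.3. Multiple structures on a linear space

Let $\ell\ge1$ and let $\mathcal E$ be a vector bundle on $B$. We say that a morphism $\phi:\mathcal A_{\le\ell}\to\mathcal E$ is *$\ell$-balanced* if it is surjective and its restriction to $\mathcal A_{<\ell}$ is injective on every fibre.

In this case $\mathcal Q=\mathcal E/\phi(\mathcal A_{<\ell})$ is locally free, and $\phi$ induces a surjection $\mathcal A_\ell\to\mathcal Q$. Let $\mathcal K$ be its kernel. The ideal $\mathcal K\oplus\mathcal A_{>\ell}$ defines a Cohen–Macaulay multiple structure $Y_\phi$ on the $e$-plane $x_1=\dots=x_m=0$. We have
$$\mathcal F_{Y_\phi}=\mathcal A_{<\ell}\oplus\mathcal Q,$$
so the Hilbert polynomial of $Y_\phi$ is $\chi(\mathcal E(t))$. A family of pairs $(\mathcal E,\phi)$ gives a flat family of schemes $Y_\phi$.

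The $\ell$-balanced morphisms form an open subset of the vector space $\operatorname{Hom}(\mathcal A_{\le\ell},\mathcal E)$. If this subset is nonempty, all the $Y_\phi$ lie in one connected component, which we denote by $c_\ell(\mathcal E)$.

If the natural morphism $\phi:\mathcal A_{\le\ell}\to\mathcal F_X$ is $\ell$-balanced, then lemma 2.2.1 applies and gives $X_0=Y_\phi$. Hence $X\in c_\ell(\mathcal F_X)$.

### 2.4. Specialization to a multiple structure

Let $S=k[x_1,\dots,x_m]$, and let $Z\subset\mathbb A^m$ be a subscheme of finite length $d\ge1$. The images of the spaces $S_{\le j}$ in $\mathcal O_Z$ increase strictly until they fill $\mathcal O_Z$. Therefore
$$S_{\le d-1}\longrightarrow\mathcal O_Z\quad\text{is surjective.}\tag{2}$$

**2.4.1. Lemma:** *Let $\ell\ge d+2e-2$ and $N=r_\ell-d+e$. Outside a subset of codimension at least $e+1$, the tuples $(p_1,\dots,p_N)\in(\mathbb A^m)^N$ have the following properties:*

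*(i) the $p_i$ are distinct and do not lie on $Z$;*

*(ii) if $Z'=Z\sqcup\{p_1,\dots,p_N\}$, the map $S_{<\ell}\to\mathcal O_{Z'}$ is injective;*

*(iii) the map $S_{\le\ell}\to\mathcal O_{Z'}$ is surjective.*

*Proof.* Property (i) fails in codimension $m\ge e+1$.

By (2), the kernel $U$ of $S_{<\ell}\to\mathcal O_Z$ has dimension $r_\ell-d=N-e$. The tuples on which some nonzero element of $U$ vanishes form a set of dimension at most
$$(N-e-1)+N(m-1)=Nm-(e+1).$$
This gives (ii).

Put $j=\ell+2-d$, so that $j\ge2e$. The affine subspaces of $\mathbb A^m$ of dimension $e-1$ depend on $e(m-e+1)$ parameters. So the tuples having $j$ members in such a subspace form a set of codimension at least
$$(j-e)(m-e+1)\ge2e\ge e+1.$$
We discard them as well, and show that (iii) holds for the remaining tuples.

The length of $Z'$ is $r_\ell+e$. By (ii), the space $W$ of linear forms on $\mathcal O_{Z'}$ vanishing on $S_{<\ell}$ has dimension $e$. Suppose that a nonzero linear form $\theta$ on $\mathcal O_{Z'}$ vanishes on $S_{\le\ell}$. For $f\in S$, define $f\theta$ by $(f\theta)(h)=\theta(fh)$. Let $Z''\subset Z'$ be the nonempty subscheme with ideal $\{f\ ;\ f\theta=0\}$.

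The map $f\mapsto f\theta$ sends $S_{\le1}$ into $W$. Hence the image of $S_{\le1}$ in $\mathcal O_{Z''}$ has dimension at most $e$, and $Z''$ is contained in an affine subspace of dimension $e-1$.

On the other hand, $\theta$ factors through $\mathcal O_{Z''}$, so $S_{\le\ell}\to\mathcal O_{Z''}$ is not surjective. By (2), the length of $Z''$ is at least $\ell+2$. Thus $Z''$ contains at least $\ell+2-d=j$ of the points $p_i$, a case which has been discarded. ∎

**2.4.2. Proposition:** *Let $X$ be a Cohen–Macaulay subscheme of dimension $e$ and degree $d$, disjoint from $M$. Let $\ell\ge d+2e-2$ and $N=r_\ell-d+e$. Then $c_\ell(\mathcal F_X\oplus\mathcal O_B^N)$ is defined, and it contains $X^{[N]}$.*

*Proof.* A tuple $(\Lambda_1,\dots,\Lambda_N)\in\Sigma^N$ gives a morphism
$$\phi:\mathcal A_{\le\ell}\longrightarrow\mathcal F_X\oplus\mathcal O_B^N .$$
Let $\Delta\subset B\times\Sigma^N$ be the closed set of tuples $(b,\Lambda_1,\dots,\Lambda_N)$ for which one of (i), (ii), (iii) fails, with $Z=X\cap\pi^{-1}(b)$ and $p_i=\Lambda_i\cap\pi^{-1}(b)$.

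By lemma 2.4.1, every fibre of $\Delta\to B$ has codimension at least $e+1$ in $\Sigma^N$. Since $\dim B=e$, the set $\Delta$ does not dominate $\Sigma^N$. For a general tuple, the schemes $X,\Lambda_1,\dots,\Lambda_N$ are therefore pairwise disjoint and $\phi$ is $\ell$-balanced. The result follows from 2.3 and 2.1.2. ∎

## 3. Stable connectedness for curves

In this chapter $e=1$, so that $B=\mathbb P^1$ and $m=n-1$.

### 3.1. Curves in $\mathbb P^n$

**3.1.1. Proposition:** *Let $C,C'\subset\mathbb P^n$ be curves of degree $d$ and genus $g$, and let $N=\binom{d+n-2}{n-1}-d+1$. Then $C^{[N]}\sim C'^{[N]}$.*

*Proof.* We may suppose that $C$ and $C'$ do not meet $M$. Take $\ell=d$ in proposition 2.4.2. We obtain $C^{[N]}\sim Y_\phi$ for a $d$-balanced morphism $\phi$ to the bundle $\mathcal F_C\oplus\mathcal O_B^N$, which has rank $r_d+1$.

The bundle $\mathcal Q$ of 2.3 is then a line bundle $\mathcal O_B(q)$, with
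$$q+1=1-g+N-\chi(\mathcal A_{<d}).$$
The integer $q$ is the same for $C'$. The curve $Y_\phi$ is determined by the surjection $\mathcal A_d\to\mathcal O_B(q)$, and these surjections form an open subset of a vector space. So the multiple lines obtained from $C$ and from $C'$ belong to one irreducible family. ∎

### 3.2. The component of the extremal curves

Suppose now that $n=3$, and write $x,y$ for $x_1,x_2$.

**3.2.1. Extremal multiple lines –** Let $d\ge2$ and $a\ge0$. Let $F,G\in k[s_0,s_1]$ be nonzero forms of degrees $a$ and $a+d-2$, with no common zero. Give $x$ the weight $d-1$ and $y$ the weight $1$. Then
$$\mathcal A_{\le d-2}=\bigoplus_{j=0}^{d-2}\mathcal O_B(-j)\,y^j,\qquad \mathcal A_{d-1}=\mathcal O_B(-1)\,x\oplus\mathcal O_B(1-d)\,y^{d-1}.$$
The surjection $(F,G):\mathcal A_{d-1}\to\mathcal O_B(a-1)$ defines a quotient algebra $\mathcal A_{\le d-2}\oplus\mathcal O_B(a-1)$ of $\mathcal A$. The corresponding curve $E_{F,G}$ is defined by
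$$(x^2,\ xy,\ y^d,\ xG-y^{d-1}F).$$
It has degree $d$ and genus $\binom{d-2}{2}-a$. For fixed degree and genus, these curves form an irreducible family. For $a>0$ they are extremal curves (cf. [11], [7]), and by the *component of the extremal curves* we mean the connected component containing them.

Let $C$ be a curve disjoint from $M$, with fibres $C_b$. We say that $C$ is *almost monogenic* if the subalgebra of $\mathcal O_{C_b}$ generated by $y$ has codimension at most $1$ for all $b\in B$, and codimension $0$ for all but finitely many $b$.

**3.2.2. Lemma: 1 –** *Every nonempty $H_{d,g}$ contains an almost monogenic curve.*

**2 –** *If $C$ is almost monogenic and $\Lambda$ is a general line, then $C\sqcup\Lambda$ is almost monogenic.*

*Proof.* By [5], if $H_{d,g}\ne\emptyset$, then either $g=\binom{d-1}{2}$, or $d\ge2$ and $g\le\binom{d-2}{2}$. In the first case, take the curve $x=y^d=0$. In the second case, take $E_{F,G}$. Its fibre algebra is generated by $y$ where $G\neq0$, and $y$ generates a subalgebra of dimension $d-1$ where $G=0$. This proves 1.

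Adding a point $p$ to $C_b$ never decreases the dimension of the subalgebra generated by $y$. It increases this dimension by $1$ if $y(p)\notin y(C_b)$. Let $J\subset B$ be the finite set over which $y$ does not generate $\mathcal O_{C_b}$. A general line $\Lambda$ is disjoint from $C$, and satisfies $y(\Lambda_b)\notin y(C_b)$ for all $b$ in a dense open set containing $J$. This proves 2. ∎

**2** will be applied repeatedly, together with the following form of the specialization of [7].

**3.2.3. Lemma:** *Let $C$ be an almost monogenic curve of degree $d\ge2$ and genus $g<\binom{d-2}{2}$. Then $C$ lies in the component of the extremal curves.*

*Proof.* We use the weights of 3.2.1. On each fibre, the minimal polynomial of $y$ has degree at least $d-1$. So $\mathcal A_{\le d-2}\to\mathcal F_C$ is injective on every fibre.

The morphism $\mathcal A_{\le d-1}\to\mathcal F_C$ is surjective. This is clear at a point $b$ where $y$ generates $\mathcal O_{C_b}$. At the other points, the subalgebra generated by $y$ has codimension $1$ and cannot contain $x$.

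It follows that $\mathcal F_C/\mathcal A_{\le d-2}$ is a line bundle. Comparing Euler characteristics shows that it is $\mathcal O_B(a-1)$, with $a=\binom{d-2}{2}-g>0$. The surjection from $\mathcal A_{d-1}$ onto it is given by two forms $F,G$ of positive degrees with no common zero. Lemma 2.2.1 then gives $C\sim E_{F,G}$. ∎

### 3.3. The main result for curves

**3.3.1. Theorem:** *Let $n\ge3$, let $C\subset\mathbb P^n$ be a curve of degree $d$ and genus $g$, and let*
$$N\ \ge\ \binom{d+n-2}{n-1}-d+1 .$$

*(i) The connected component of $H_{d+N,\,g-N}$ containing the disjoint union of $C$ and $N$ lines depends only on $d$, $g$ and $N$.*

*(ii) If $n=3$, in which case the condition reads $N\ge\binom d2+1$, this is the component of the extremal curves.*

*Proof.* Assertion (i) follows from proposition 3.1.1 and (1).

For (ii), by (i) and lemma 3.2.2, 1, we may suppose that $C$ is almost monogenic. By lemma 3.2.2, 2, the lines can be chosen so that $C^{[N]}$ is almost monogenic. Since $N\ge1$, we have
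$$g-N<\binom{d-1}{2}\le\binom{d+N-2}{2},$$
so lemma 3.2.3 applies to $C^{[N]}$. ∎

## 4. Stable connectedness in arbitrary dimension

When $e>1$, the bundle $\mathcal Q$ obtained in 2.4 has rank $e$, and it is no longer determined by the Hilbert polynomial. We compare the components $c_\ell(\mathcal E)$ by deforming $\mathcal E$.

### 4.1. Deformations of vector bundles

Let $\approx$ be the equivalence relation on vector bundles on $B$ generated by isomorphisms and by the relations $\mathcal E\approx\mathcal E'\oplus\mathcal E''$, one for each exact sequence of vector bundles
$$0\to\mathcal E'\to\mathcal E\to\mathcal E''\to0 .$$
It is compatible with direct sums. The classes form a commutative monoid whose Grothendieck group is $K_0(B)$. Recall that $\mathcal E\mapsto\chi(\mathcal E(t))$ identifies $K_0(\mathbb P^e)$ with the group of integer-valued polynomials of degree at most $e$.

**4.1.1. Lemma: 1 –** *For every vector bundle $\mathcal G$ on $B$, there exist a vector bundle $\mathcal G'$ and an integer $a$ such that $\mathcal G\oplus\mathcal G'\approx\mathcal O_B^a$.*

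**2 –** *If two vector bundles $\mathcal F$, $\mathcal F'$ have the same Hilbert polynomial, then $\mathcal F\oplus\mathcal O_B^a\approx\mathcal F'\oplus\mathcal O_B^a$ for some $a$.*

*Proof.* For $j\gg0$, the bundle $\mathcal G$ is a quotient of some $\mathcal O_B(-j)^c$, and $\mathcal O_B(-j)^c$ is a subbundle of a trivial bundle. This proves 1.

In 2, the bundles have the same class in $K_0(B)$. So $\mathcal F\oplus\mathcal G\approx\mathcal F'\oplus\mathcal G$ for some $\mathcal G$, and it suffices to add $\mathcal G'$ to both sides. ∎

**4.1.2. Proposition:** *Let $\mathcal G$ be a vector bundle of rank $\rho$ on $B\times\mathbb A^1$. Let $\ell$ be sufficiently large, and put $\nu=r_\ell+e-\rho$. Then $c_\ell(\mathcal G_z\oplus\mathcal O_B^\nu)$ is defined for every $z\in\mathbb A^1$ and does not depend on $z$.*

*Proof.* Choose $j_0\ge1$ such that $\mathcal G(j)$ is generated by its global sections on $B\times\mathbb A^1$ for all $j\ge j_0$, and put $a=r_{j_0}$. The bundles $\mathcal Hom(\mathcal A_j,\mathcal G)$ for $j\ge j_0$, and $\mathcal Hom(\mathcal A_j,\mathcal O^\nu)$ for $j\ge0$, are globally generated.

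Hence there is a finite-dimensional vector space $T$ of morphisms
$$\mathcal A_{\le\ell}\longrightarrow\mathcal G\oplus\mathcal O^\nu$$
on $B\times\mathbb A^1$ with the following property. At each point, the values of the elements of $T$ are exactly the linear maps which send the fibre of $\mathcal A_{<j_0}$ into the fibre of $\mathcal O^\nu$. These are the matrices with $r_\ell+e$ rows and $r_{\ell+1}$ columns in which a given $\rho\times a$ block is zero.

Such a matrix fails to be injective on the fibre of $\mathcal A_{<\ell}$ in two cases.

- The first $a$ columns, which are arbitrary vectors of $k^\nu$, are dependent. This has codimension $\nu-a+1$.
- They are independent, and the next $r_\ell-a$ columns are dependent modulo them. This has codimension $e+1$.

It fails to be surjective in two cases.

- The $\rho$ rows corresponding to $\mathcal G$ are dependent. This has codimension $r_{\ell+1}-a-\rho+1$.
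- They are independent, and the other $\nu$ rows are dependent modulo them. This has codimension $r_{\ell+1}-r_\ell-e+1$.

Since $m\ge2$, the difference $r_{\ell+1}-r_\ell$ tends to infinity. So for large $\ell$ all four codimensions exceed $e=\dim B$. For each $z$, a general element of $T$ is therefore $\ell$-balanced on $B\times\{z\}$.

The pairs $(z,\phi)$ such that $\phi_z$ is $\ell$-balanced thus form an open subset of $\mathbb A^1\times T$ which maps onto $\mathbb A^1$. This subset is irreducible, and it parametrizes the flat family of the schemes $Y_{\phi_z}$. ∎

### 4.2. The main result

**4.2.1. Theorem:** *Let $e\ge1$, $n\ge2e+1$, and let $P$ be an integer-valued polynomial of degree at most $e$.*

*(i) If $\deg P=e$, there is an integer $N_0$ such that $X^{[N]}\sim X'^{[N]}$ for all $X,X'\in H_P$ and all $N\ge N_0$.*

*(ii) The set $\varinjlim_N\pi_0(H_{P+N\lambda})$ has exactly one element.*

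*Proof.* The scheme $H_P$ has finitely many connected components. By 2.1.2, it is enough for (i) to find one suitable $N$ for each pair $X,X'$. We may suppose that both are disjoint from $M$. Let $d$ be their degree.

By lemma 4.1.1, there are an integer $a$ and a finite sequence of vector bundles
$$\mathcal F_X\oplus\mathcal O_B^a=\mathcal E_0,\ \mathcal E_1,\ \dots,\ \mathcal E_h=\mathcal F_{X'}\oplus\mathcal O_B^a$$
in which, of any two consecutive terms, one is an extension and the other is the corresponding direct sum. Multiplying the extension class by the coordinate of $\mathbb A^1$ gives a vector bundle on $B\times\mathbb A^1$ having these two terms as fibres.

Choose $\ell\ge d+2e-2$ so large that proposition 4.1.2 applies to each of these $h$ families. Put $N=r_\ell-d+e$ and $\nu=N-a$. Then
$$c_\ell(\mathcal F_X\oplus\mathcal O_B^N)=c_\ell(\mathcal E_0\oplus\mathcal O_B^\nu)=\dots=c_\ell(\mathcal E_h\oplus\mathcal O_B^\nu)=c_\ell(\mathcal F_{X'}\oplus\mathcal O_B^N).$$
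By proposition 2.4.2, this component contains both $X^{[N]}$ and $X'^{[N]}$. This proves (i).

Applying (i) to the polynomials $P+N\lambda$ shows that the limit in (ii) has at most one element. By lemma 4.1.1, 1, there are a vector bundle $\mathcal G$ and an integer $a\ge0$ such that $\chi(\mathcal G(t))=P+a\lambda$. Proposition 4.1.2, applied to the constant family, gives a point of $H_{P+(a+\nu)\lambda}$. So the limit is nonempty. ∎

**4.2.2. Corollary:** *Let $\iota$ be a function from the set of Cohen–Macaulay subschemes of dimension $e$ of $\mathbb P^n$ to an abelian group. Suppose that $\iota$ is constant on each connected component of each $H_P$, and additive for disjoint unions. Then $\iota(X)$ depends only on the Hilbert polynomial of $X$.*

*Proof.* If $\Lambda$ is an $e$-plane, then $\iota(X)=\iota(X^{[N]})-N\iota(\Lambda)$. Apply theorem 4.2.1. ∎

### 4.3. Disconnected Hilbert schemes

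We now show that the added planes cannot be omitted from theorem 4.2.1. Here $k=\mathbb C$ and $e=3$.

**4.3.1. The invariant of Atiyah and Rees –** Let $E$ be a vector bundle of rank 2 on $\mathbb P^3$ with $c_1(E)=2c$, and put
$$\alpha(E)=h^0(E(-c-2))+h^1(E(-c-2))\pmod 2 .$$
By [2], $\alpha(E)$ depends only on the underlying topological bundle (cf. also [4]). It is therefore locally constant in families. By definition it is unchanged by twisting.

Let $\Gamma_0\subset\mathbb P^3$ be a smooth connected elliptic curve of degree 6, and let $\Gamma_1$ be a disjoint union of two smooth plane cubics. Both have trivial canonical bundle and Hilbert polynomial $6t$. Serre's construction ([4], theorem 1.1) gives vector bundles $E_0,E_1$ of rank 2 and exact sequences
$$0\longrightarrow\mathcal O\longrightarrow E_i\longrightarrow\mathcal I_{\Gamma_i}(4)\longrightarrow0 .$$
These bundles have $c_1=4$ and the same Hilbert polynomial. Moreover,
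$$h^0(E_i(-4))=0,\qquad h^1(E_i(-4))=h^1(\mathcal I_{\Gamma_i})=i .$$
Hence $\alpha(E_i)=i$.

**4.3.2. Theorem:** *Let $n\ge8$, let $j$ be sufficiently large, and put*
$$P(t)=\binom{t+3}{3}+\chi\big(E_0(j+t)\big).$$
*Then the Hilbert scheme $H_P$ of Cohen–Macaulay threefolds in $\mathbb P^n_{\mathbb C}$ is disconnected.*

*Proof.* Let $U$ be the set of pairs $(X,\sigma)$, where $X\in H_P$ and $\sigma$ is a quadruple of linear forms with no common zero on $X$. It is open in the product of $H_P$ and a vector space, and it maps onto $H_P$.

As in 2.2, the morphism $\sigma:X\to\mathbb P^3$ is finite and flat, of degree 3. The unit section of $\sigma_*\mathcal O_X$ vanishes nowhere, so $\sigma_*\mathcal O_X/\mathcal O$ is a vector bundle of rank 2. It has the Hilbert polynomial of $E_0(j)$, so its first Chern class is even.

By the fibrewise criterion of flatness, these bundles form a vector bundle on $\mathbb P^3\times U$. The function $\alpha(\sigma_*\mathcal O_X/\mathcal O)$ is therefore locally constant on $U$. By lemma 2.1.1, it depends only on the connected component of $X$ in $H_P$.

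It remains to show that both values occur. For large $j$, the bundles $E_i(j+1)$ are globally generated. Since $m=n-3\ge5$, the $2\times m$ matrices of rank less than 2 have codimension $m-1>3$. So $m$ general sections generate $E_i(j+1)$, and they give a surjection $\mathcal A_1\to E_i(j)$.

Together with the identity of $\mathcal A_0=\mathcal O_B$, this surjection gives a $1$-balanced morphism
$$\phi_i:\mathcal A_{\le1}\longrightarrow\mathcal O_B\oplus E_i(j).$$
The triple structure $Y_{\phi_i}$ belongs to $H_P$, and $\pi_*\mathcal O_{Y_{\phi_i}}/\mathcal O_B\simeq E_i(j)$. Thus $Y_{\phi_0}$ and $Y_{\phi_1}$ lie in different connected components. ∎
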